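# One auxiliary prime: a short proof of the Loeffler–Zerbes bound for non-ordinary Selmer groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Loeffler and Zerbes proved that an analytic Euler system with a $(\varphi,\Gamma)$-module local condition bounds the corresponding Pottharst Selmer group. The difficulty is to pass the local condition at $p$ to the Kolyvagin derivative classes. They do this with ultrafilters and $p$-adic Hodge theory over an infinite unramified extension. We show that corestriction from one auxiliary cyclic field does it, for an arbitrary local condition. This gives an elementary proof of their theorem. It also removes the crystalline hypothesis and one of the hypotheses on the Galois image.

## 1. Introduction

### 1.1. The theorem

Let $p$ be odd and let $E/\mathbf Q_p$ be finite, with integers $\mathcal O$, uniformizer $\varpi$, valuation $\operatorname{ord}$ and residue field $\mathbf k$. We write $\lambda$ for length. Let $\Sigma\ni p$ be a finite set of primes, and let $G_\Sigma$ be the Galois group of the maximal extension of $\mathbf Q$ unramified outside $\Sigma\cup\{\infty\}$.

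Let $T$ be a finite free $\mathcal O$-module with a continuous action of $G_\Sigma$. Put $V=T[1/p]$, $T^\vee=\operatorname{Hom}(T,\mu_{p^\infty})$ and $\mathbf Q_\infty=\mathbf Q(\mu_{p^\infty})$. Throughout we assume the following, which are (Hyp1) and (Hyp2) of [LZ].

* **(1a)** There is $\tau\in G_{\mathbf Q_\infty}$ with $T/(\tau-1)T\cong\mathcal O$.
* **(1b)** There is $\gamma\in G_{\mathbf Q_\infty}$ with $a:=\det(1-\gamma\mid T)\neq0$.
* **(2)** $T/\varpi T$ is irreducible of dimension greater than $1$.

The letters $m$ and $r$ denote squarefree integers prime to $\Sigma$. Let $\mathbf Q(m)$ be the maximal $p$-extension of $\mathbf Q$ in $\mathbf Q(\mu_m)$, with group $\Delta_m=\prod_{\ell\mid m}\Delta_\ell$. An *Euler system* for $T$ is a family $c_m\in H^1(\mathbf Q(m),T)$, with $c_m$ unramified outside $\Sigma$ and $m$, such that
$$\operatorname{cor}c_{m\ell}=P_\ell(\mathrm{Fr}_\ell^{-1})\,c_m,\qquad P_\ell(X)=\det(1-\ell^{-1}X\,\mathrm{Fr}_\ell\mid T).\tag{1.1}$$
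Here $\mathrm{Fr}_\ell$ is arithmetic Frobenius.

Let $\Gamma=\operatorname{Gal}(\mathbf Q_\infty/\mathbf Q)$ and $\Lambda=\mathcal O[[\Gamma]]$. Let $\mathcal H$ be the ring of analytic functions on the character space of $\Gamma$, a union of $p-1$ open discs. For a $\Lambda$-algebra $A$, let $T_A=T\otimes_{\mathcal O}A$, with $g$ acting as $g\otimes[g]^{-1}$. Analytic Iwasawa cohomology is
$$R\Gamma_{\rm an}(-,V)=R\Gamma(-,T_\Lambda)\otimes_\Lambda\mathcal H.$$

For a $(\varphi,\Gamma)$-module $D'$ over the Robba ring, $R\Gamma_{\rm an}(D')$ is the complex $\psi-1:D'\to D'$ in degrees $1,2$. Fix a saturated $(\varphi,\Gamma)$-submodule $D^+\subset D=\mathbf D^\dagger_{\rm rig}(V)$, and put $D^-=D/D^+$. Let $\widetilde H^i$ be the cohomology of Pottharst's Selmer complex, the mapping fibre of
$$R\Gamma_{\rm an}(G_\Sigma,V)\longrightarrow R\Gamma_{\rm an}(D^-)\oplus\bigoplus_{v\in\Sigma\smallsetminus\{p\}}H^2_{\rm an}(\mathbf Q_v,V)[-2].$$

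As in [LZ, §7.3], an *analytic Euler system with local condition $D^+$* is a family $c_m\in H^1_{\rm an}(\mathbf Q(m),V)$ with three properties.

* It satisfies (1.1), with $\mathrm{Fr}_\ell\in\Gamma\times\Delta_m$.
* For each radius $\rho<1$, a single power of $p$ multiplies every $c_m$ into the image of $H^1(\mathbf Q(m),T_{\mathcal H_\rho^\circ})$. Here $\mathcal H_\rho^\circ$ is the ring of functions bounded by $1$ on the closed discs of radius $\rho$.
* At each place of $\mathbf Q(m)$ above $p$, the class $c_m$ comes from the analytic Iwasawa cohomology of $D^+$.

**Theorem A.** *Let $(c_m)$ be an analytic Euler system with local condition $D^+$, such that $c_1$ is non-zero on each of the $p-1$ components. Then $\widetilde H^2$ is torsion, and*
$$\operatorname{char}\widetilde H^2\ \Big|\ \operatorname{char}\big((\widetilde H^1/\mathcal Hc_1)_{\rm tors}\big)\cdot\mathcal E^1\cdot\mathcal E^2,$$
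*where*
$$\mathcal E^1=\operatorname{char}\ker\big(H^1_{\rm an}(D^-)_{\rm tors}\to H^2_{\rm an}(D^+)\big),\qquad \mathcal E^2=\operatorname{char}H^2_{\rm an}(D^+).$$
*If complex conjugation has trace $0$ on $V$ and $\operatorname{rk}D^+=\frac12\dim V+1$, then $\widetilde H^1/\mathcal Hc_1$ is itself torsion.*

### 1.2. Previous work, and what is new

The case in the last sentence of Theorem A is the main theorem of Loeffler and Zerbes [LZ, Theorem 7.9]. They make two further assumptions: that $V$ is crystalline at $p$, and their (Hyp3), which says that the two groups in (F1) below vanish.

Theirs is the only proof I know. It uses Perrin-Riou regulators and Wach modules over an infinite unramified extension of $\mathbf Q_p$ to show that a certain subspace of a Banach space is closed [LZ, §§2–4]. It then patches derivative classes along an ultrafilter, following Sweeting [LZ, §§5–6]. Finally it chooses integral models of the local complexes [LZ, §8]. Angurel [A] develops the ultrafilter method further.

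Earlier results for particular local conditions are in [LLZ, Appendix B] and [KLZ, §12]. In [Th, §3.2], a single derivative class is controlled above $p$ by choosing the Kolyvagin prime so that the local degree is bounded.

The new step here is **Proposition 2**: after multiplication by the constant $a$, the usual derivative classes inherit *any* local condition from the Euler system. With Lemma 1, its proof takes about a page. It replaces all of [LZ, §§2–5] and the patching in [LZ, §6]. Since the local condition is arbitrary, we also need no integral models of the cohomology of $D^\pm$.

The idea is to choose a prime $q$ with Frobenius close to $\gamma$, and a field $F\subset\mathbf Q(q)$ in which $p$ has very large residue degree. The places of $F$ above $p$ then split completely in $F\cdot\mathbf Q(r)$. So over $F$ the derivative class visibly satisfies the local condition. Corestriction to $\mathbf Q$ only multiplies by the Euler factor at $q$, which is congruent to $a$.

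Such auxiliary primes are due to Rubin [R, §9.1], who uses them at the primes dividing $r$. Our observation is that they also work at $p$, because $F$, unlike the cyclotomic tower, is unramified there. The remaining steps are classical, and we give them in full: Kolyvagin's induction in the style of [R, Chapter 5], and the specialization argument of Mazur and Rubin [MR, §5.3]. We do not address the conjecture of [LZ] that $\mathcal E^1\mathcal E^2$ can be omitted.

### 1.3. Results quoted

We use no result proved in [LZ]. We use Chebotarev's theorem, Shapiro's lemma, local Tate duality, global reciprocity, the Euler characteristic formulas, the structure theorem for $\mathcal O[[X]]$-modules, and the following facts.

**(F1)** [R, Corollary C.2.2]. Let $\Omega$ be the field cut out by $T$ and $\mu_{p^\infty}$. If $V$ is irreducible of dimension greater than $1$, then $H^1(\Omega/\mathbf Q,V/T)$ and $H^1(\Omega/\mathbf Q,T^\vee)$ are finite.

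**(F2)** [FK, Proposition 1.6.5]. Let $\Lambda\to B=\mathcal O[[X]]$ be continuous, and let $G$ be $G_\Sigma$ or $G_{\mathbf Q_v}$. Then $R\Gamma(G,T_\Lambda)$ is perfect, and $R\Gamma(G,T_\Lambda)\otimes^{\mathbf L}_\Lambda B=R\Gamma(G,T_B)$.

**(F3)** Poitou–Tate duality [N, §5.4]. Let $R\Gamma_c$ be the fibre of $R\Gamma(G_\Sigma,T_B)\to\bigoplus_{v\in\Sigma}R\Gamma(\mathbf Q_v,T_B)$. Then $H^2_c$ is the Pontryagin dual of $H^1(G_\Sigma,T_B^\vee)$. The map $\bigoplus_vH^1(\mathbf Q_v,T_B)\to H^2_c$ is given by the local pairings.

**(F4)** [P], [KPX, §4.4]. The complexes $R\Gamma_{\rm an}(D')$ are perfect, with $H^1$ of rank $\operatorname{rk}D'$ and $H^2$ torsion. They compute analytic Iwasawa cohomology when $D'$ comes from a representation. The same formalism applies over a finite unramified extension $K/\mathbf Q_p$, and corestriction is induced by the trace $K\otimes_{\mathbf Q_p}D\to D$. In particular, corestriction preserves the classes coming from $D^+$.

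## 2. Derivative classes inherit every local condition

In this section $(c_m)$ is an Euler system for $T$. Fix $n\ge1$ and put $W=T/\varpi^nT$.

**Lemma 1.** *Let $v$ be a prime, $S$ a finite set of primes disjoint from $\Sigma\cup\{v\}$, and $f$ a power of $p$. There are infinitely many primes $q\notin\Sigma$ with a subfield $F\subset\mathbf Q(q)$ such that*

1. *$P_q(1)\equiv a\pmod{\varpi^n}$;*
2. *the primes of $S$ split completely in $F$;*
3. *$f$ divides the residue degree of $v$ in $F$.*

*Proof.* For a prime $x$, let $b_x:G_{\mathbf Q_\infty}\to\mathbf Z_p(1)$ be the Kummer character of $x$. We have $b_v\ne0$, because $v^{1/p}$ lies in no abelian extension of $\mathbf Q$. So $b_v$ is non-zero on the finite-index subgroup acting trivially on $W$. Hence some $\gamma'\in G_{\mathbf Q_\infty}$ acts on $W$ as $\gamma$ and has $b_v(\gamma')\neq0$.

An inertia group at $\ell\in S$ lies in $G_{\mathbf Q_\infty}$ and acts trivially on $T$. It is killed by $b_x$ for $x\ne\ell$, and $b_\ell$ maps it onto $\mathbf Z_p(1)$. Multiplying $\gamma'$ by inertia elements, we may therefore also assume $b_\ell(\gamma')=0$ for all $\ell\in S$.

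Choose $N\ge n$ such that $b_v(\gamma')$ has order at least $f$ modulo $p^N$. By Chebotarev, infinitely many $q$ have a Frobenius agreeing with $\gamma'$ on $W$, on $\mu_{p^N}$, and on the $p^N$-th roots of the primes in $S\cup\{v\}$. Then $q\equiv1\pmod{p^N}$, and the first assertion holds.

Let $F\subset\mathbf Q(q)$ have degree $p^N$. The residue degree in $F$ of $x\in S\cup\{v\}$ is the order of $x^{(q-1)/p^N}$ modulo $q$. This is the order of $b_x(\gamma')$ modulo $p^N$, which gives the other two assertions. ∎

We recall the derivative classes. A *Kolyvagin prime* is a prime $\ell\notin\Sigma$ with $\ell\equiv1\pmod{p^n}$ that has a Frobenius acting on $W$ as $\tau$. Then $P_\ell(1)\equiv0\pmod{\varpi^n}$. Choose a generator $\sigma_\ell$ of $\Delta_\ell$, and put
$$N_\ell=\sum_{0\le i<|\Delta_\ell|}\sigma_\ell^i,\qquad D_\ell=\sum_{0\le i<|\Delta_\ell|}i\sigma_\ell^i,\qquad\text{so that}\quad(\sigma_\ell-1)D_\ell\equiv-N_\ell\pmod{p^n}.$$
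From now on $r$ is a product of Kolyvagin primes, $D_r=\prod_{\ell\mid r}D_\ell$ and $N_r=\prod_{\ell\mid r}N_\ell$.

The image of $D_rc_r$ in $H^1(\mathbf Q(r),W)$ is $\Delta_r$-invariant. Indeed, for $\ell\mid r$, induction on $r$ gives
$$(\sigma_\ell-1)D_rc_r=-\operatorname{res}P_\ell(\mathrm{Fr}_\ell^{-1})D_{r/\ell}c_{r/\ell}=-P_\ell(1)\operatorname{res}D_{r/\ell}c_{r/\ell}=0.$$
By (2), $W$ has no non-zero invariants over $\mathbf Q$, hence none over any finite Galois $p$-extension of $\mathbf Q$. So inflation–restriction gives a unique $\kappa_r\in H^1(\mathbf Q,W)$ restricting to $D_rc_r$. It is unramified outside $\Sigma$ and $r$.

For $q\notin\Sigma$ with $q\nmid r$, and $F\subset\mathbf Q(q)$, put $F(r)=F\cdot\mathbf Q(r)$ and $c_{F,r}=\operatorname{cor}_{\mathbf Q(qr)/F(r)}c_{qr}$. By the invariance just proved,
$$\operatorname{cor}_{F(r)/\mathbf Q(r)}D_rc_{F,r}=P_q(\mathrm{Fr}_q^{-1})D_rc_r=P_q(1)\operatorname{res}\kappa_r\quad\text{in }H^1(\mathbf Q(r),W).\tag{2.1}$$
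Suppose also that the primes dividing $r$ split completely in $F$. Then $\mathrm{Fr}_\ell\in\operatorname{Gal}(F(r/\ell)/F)$ for $\ell\mid r$. So the same construction gives $\kappa_{F,r}\in H^1(F,W)$ restricting to $D_rc_{F,r}$. Since $F\cap\mathbf Q(r)=\mathbf Q$, equation (2.1) gives
$$\operatorname{cor}_{F/\mathbf Q}\kappa_{F,r}=P_q(1)\,\kappa_r.\tag{2.2}$$

For a place $w\mid v$ of a number field $K$, write
$$\operatorname{tr}_w=\operatorname{cor}_{K_w/\mathbf Q_v}\circ\operatorname{loc}_w.$$
These maps satisfy $\operatorname{tr}_w\circ\operatorname{cor}_{K'/K}=\sum_{w'\mid w}\operatorname{tr}_{w'}$, and $\operatorname{tr}_{\delta w}\circ\,\delta=\operatorname{tr}_w$ for automorphisms $\delta$ of $K$.

**Proposition 2.** *Let $v\in\Sigma$. Let $L_v\subset H^1(\mathbf Q_v,T)$ be any submodule containing $\operatorname{tr}_wc_m$ for all $m$ and all places $w\mid v$ of $\mathbf Q(m)$. Then $\operatorname{loc}_v(a\kappa_r)$ lies in the image of $L_v$ in $H^1(\mathbf Q_v,W)$.*

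*Proof.* Choose $q\nmid r$ and $F$ by Lemma 1, with $S$ the set of primes dividing $r$ and $f=[\mathbf Q(r):\mathbf Q]$. The completions of $\mathbf Q(r)$ above $v$ are unramified of degree dividing $f$. Those of $F$ are unramified of degree divisible by $f$. So for each place $w\mid v$ of $F$, a place $w'\mid w$ of $F(r)$ satisfies $F(r)_{w'}=F_w$. Choose one such $w'$ for each $w$. By (2.2),
$$\operatorname{loc}_v(a\kappa_r)=\sum_{w\mid v}\operatorname{tr}_w\kappa_{F,r}=\sum_{w\mid v}\operatorname{tr}_{w'}(D_rc_{F,r})\bmod\varpi^n.$$
The last sum is an integer combination of the classes $\operatorname{tr}_{w''}c_{qr}$, for places $w''\mid v$ of $\mathbf Q(qr)$. So it lies in $L_v$. ∎

We also need the standard finite–singular relation. It is quoted in [LZ] from [R, Theorem 4.5.4 and §9.1]. For completeness, the Appendix proves the form we use.

**Proposition 3 (Kolyvagin, Rubin).** *Let $\ell\nmid r$ be a Kolyvagin prime, and $\phi$ a Frobenius at $\ell$ acting on $W$ as $\tau$. Let $s$ be an element of the corresponding inertia group that maps to $\sigma_\ell$. Then, with $\operatorname{adj}$ denoting the adjugate,*
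$$a\kappa_{r\ell}(s)=-\operatorname{adj}(1-\tau)\,a\kappa_r(\phi).$$

## 3. Kolyvagin's induction

By (F1), choose $\nu\ge0$ such that $\varpi^\nu$ kills $H^1(\Omega/\mathbf Q,V/T)$ and $H^1(\Omega/\mathbf Q,T^\vee)$. Under (Hyp3) of [LZ] one can take $\nu=0$. Allowing $\nu>0$ spares us from checking that hypothesis for twists of $T$. Put $k=\dim_{\mathbf k}H^1(G_\Sigma,T^\vee[\varpi])$.

**Theorem B.** *For $v\in\Sigma$, let $L_v\subset H^1(\mathbf Q_v,T)$ be a submodule with torsion-free quotient. Let $(c_m)$ be an Euler system with $c_1\neq0$, such that $\operatorname{tr}_wc_m\in L_v$ for all $m$ and all $w\mid v\in\Sigma$. Put*
$$\mathrm{Sel}=\{t\in H^1(G_\Sigma,T^\vee):\operatorname{loc}_vt\perp L_v\text{ for all }v\in\Sigma\},$$
*and $\operatorname{ind}(c_1)=\lambda\big((H^1(G_\Sigma,T)/\mathcal Oc_1)_{\rm tors}\big)$. Then*
$$\lambda(\mathrm{Sel})\le\operatorname{ind}(c_1)+2k\nu.$$

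We begin with three standard observations. Let $A$ be $V/T$ or $T^\vee$, and identify $T/\varpi^j$ with $(V/T)[\varpi^j]$. By (2), the module $H^1(G_\Sigma,T)$ is free, and $H^1(G,A[\varpi^j])=H^1(G,A)[\varpi^j]$ for $G=G_{\mathbf Q}$ or $G_\Sigma$.

**(a)** By (1a), the Smith normal form of $1-\tau$ is $\operatorname{diag}(1,\dots,1,0)$. Hence $A/(\tau-1)A\cong E/\mathcal O$, and $A[\varpi^j]/(\tau-1)\cong\mathcal O/\varpi^j$ injects into it. Also $\operatorname{adj}(1-\tau)$ induces an isomorphism $W/(\tau-1)W\to W^{\tau=1}$.

**(b)** For $t\in H^1(\mathbf Q,A)$ and $g\in G_\Omega\tau$, the value $t(g)\in A/(\tau-1)A$ is well defined, and $t(h\tau)=t(h)+t(\tau)$ for $h\in G_\Omega$. *If all these values vanish, then $\varpi^\nu t=0$.* Indeed, the $\mathcal O$-span of $t(G_\Omega)\subset A$ is then a Galois-stable submodule of $(\tau-1)A$. By (a) it does not contain the irreducible module $A[\varpi]$, so it is zero. Thus $t\in H^1(\Omega/\mathbf Q,A)$.

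**(c)** Let $j\le n$, and let $\iota:T/\varpi^j\to W$ be multiplication by $\varpi^{n-j}$. *If $y\in H^1(\mathbf Q_v,T/\varpi^j)$ and $\iota y$ comes from $L_v$, then $y$ comes from $L_v$.* Indeed, let $\iota y$ be the reduction of $z\in L_v$. Then $z$ vanishes modulo $\varpi^{n-j}$, so $z=\varpi^{n-j}z'$, and $z'\in L_v$ by torsion-freeness of the quotient. The difference between $y$ and the reduction of $z'$ is killed by $\iota$, so it is a boundary from $H^0(\mathbf Q_v,T/\varpi^{n-j})$. Such a boundary lifts to a torsion class in $H^1(\mathbf Q_v,T)$, and torsion classes lie in $L_v$.

*Proof of Theorem B.* It suffices to bound each finite submodule $C\subset\mathrm{Sel}$. Suppose $\varpi^{j_0}C=0$ with $j_0\geq1$, and take
$$n\ge\operatorname{ord}(a)+\operatorname{ind}(c_1)+j_0+k\nu.$$
Put $o(r)=\lambda(\mathcal O\cdot a\kappa_r)$. Since $H^1(G_\Sigma,T)/\varpi^n$ injects into $H^1(\mathbf Q,W)$, we have
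$$o(1)=n-\operatorname{ord}(a)-\operatorname{ind}(c_1)\ge j_0+k\nu,\qquad o(r)\le n-\operatorname{ord}(a).\tag{3.1}$$

For $g\in G_\Omega\tau$, let $e_g:C\to E/\mathcal O$ be the map $t\mapsto t(g)$. Let $Z$ be the $\mathcal O$-span of these maps. Since $\dim C[\varpi]\le k$, we have $\dim Z/\varpi Z\le k$.

We choose elements $g_1,g_2,\ldots\in G_\Omega\tau$ and Kolyvagin primes $\ell_1,\ell_2,\ldots$, stopping when the $e_{g_i}$ form a basis of $Z/\varpi Z$. Suppose $i$ of them have been chosen, and put $r=\ell_1\cdots\ell_i$. Suppose that $e_{g_1},\dots,e_{g_i}$ are independent in $Z/\varpi Z$ but do not span it, and that $o(r)\ge o(1)-i\nu$. Then $i<k$, so $o(r)\ge j_0+\nu$. Let $C_r$ be the common kernel of $e_{g_1},\dots,e_{g_i}$.

*The next prime.* We want $g=g_{i+1}\in G_\Omega\tau$ such that

* $e_g$ is independent of $e_{g_1},\dots,e_{g_i}$ in $Z/\varpi Z$;
* $\varpi^{o(r)-\nu-1}a\kappa_r(g)\ne0$ in $W/(\tau-1)W$.

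Each condition holds for some $g$, the second by (b). The set of $h\in G_\Omega$ for which $h\tau$ fails a given condition is a fibre of a homomorphism to a finite $p$-group. It is not all of $G_\Omega$, so it has Haar measure at most $1/p$. As $p>2$, some $g$ satisfies both conditions.

By Chebotarev, choose $\ell=\ell_{i+1}$, prime to $\Sigma$ and $r$, with a Frobenius $\phi$ that agrees with $g$ on $W$, on $\mu_{p^n}$, and on cocycles representing $\kappa_r$ and the elements of $C$. By (a), for $j_0\le j\le n$ and $t\in C$,
$$\operatorname{loc}_\ell t=0\text{ in }H^1_{\rm ur}(\mathbf Q_\ell,T^\vee[\varpi^j])\cong\mathcal O/\varpi^j\iff e_g(t)=0.\tag{3.2}$$
Proposition 3 and (a) give $\lambda(\mathcal O\cdot a\kappa_{r\ell}(s))\ge o(r)-\nu$. In particular $j:=o(r\ell)$ satisfies $j\ge o(r)-\nu\ge j_0$, which maintains the inductive assumption.

*Reciprocity.* Write $a\kappa_{r\ell}=\iota y$ with $y\in H^1(\mathbf Q,T/\varpi^j)$. Regard $t\in C_r$ as a class with coefficients in $T^\vee[\varpi^j]$. In the relation $\sum_v\langle y,t\rangle_v=0$:

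* the terms with $v\in\Sigma$ vanish by Proposition 2 and (c);
* the terms with $v\mid r$ vanish by (3.2) for the earlier primes;
* the terms with $v\notin\Sigma$ and $v\nmid r\ell$ vanish because both classes are unramified;
* the archimedean term vanishes because $p$ is odd.

So $\operatorname{loc}_\ell C_r$ annihilates $\mathcal Oy$. The group in (3.2) is dual to $H^1(\mathbf Q_\ell,T/\varpi^j)/H^1_{\rm ur}$. Evaluation at $s$ shows that $y$ generates a submodule of this quotient of length at least $o(r)-\nu$. Therefore
$$\lambda(C_r/C_{r\ell})\le o(r\ell)-o(r)+\nu.$$

*Conclusion.* The process stops after at most $k$ steps. For the final $r$, summing these inequalities and using (3.1) gives
$$\lambda(C/C_r)\le o(r)-o(1)+k\nu\le\operatorname{ind}(c_1)+k\nu.$$
By Nakayama's lemma the chosen $e_{g_i}$ generate $Z$, so every $e_g$ kills $C_r$. By (b), $\varpi^\nu C_r=0$, and so $\lambda(C_r)\le k\nu$. ∎

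## 4. Proof of Theorem A

### 4.1. Reduction to a discrete valuation ring

Divisibility in $\mathcal H$ is tested by orders of vanishing at characters $\chi$ of $\Gamma$. Fix such a $\chi$.

We may enlarge $E$ so that $\chi$ takes values in $\mathcal O$. This preserves (2). Indeed, the field $\operatorname{End}_{G_\Sigma}(T/\varpi)$ acts on the $\mathbf k$-line $T/(\varpi,\tau-1)$, so it equals $\mathbf k$, and $T/\varpi$ is absolutely irreducible.

Let $\gamma_1$ generate the pro-$p$ part of $\Gamma$. Map $\Lambda$ to $B=\mathcal O[[X]]$ by $\chi$ on $\Gamma_{\rm tors}$ and by
$$[\gamma_1]\mapsto\chi(\gamma_1)(1+pX).$$
As $[\gamma_1]-1$ maps into $\varpi B$, this extends to $\mathcal H^\circ_{|\varpi|}\to B$ and to $\mathcal H\to B[1/p]$.

Let $R=B_{(X)}$, and write $M_R$ for base change to $R$. The map from the local ring of $\mathcal H$ at $\chi$ to $R$ is a map of discrete valuation rings preserving uniformizers. So we may compute ranks and orders of vanishing over $R$. By (F2), we may use the cohomology of $T_B$ to do so.

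For $0\ne f\in B$, the module $T_B/f$ has no non-zero $G_{\mathbf Q(m)}$-invariants, as one sees from (2) by filtering by powers of the maximal ideal. So $H^1(\mathbf Q(m),T_B)$ is torsion-free over $B$. After multiplication by one power of $p$, the $c_m$ therefore give classes in $H^1(\mathbf Q(m),T_B)$ satisfying (1.1) exactly. The same torsion-freeness holds over each component of $\Lambda$. Hence our hypothesis on $c_1$ implies that $c_1\ne0$ in $H^1(G_\Sigma,T_B)_R$.

Let $U_p\subset H^1(\mathbf Q_p,T_B)_R$ be the image of $H^1_{\rm an}(D^+)_R$. For $v\in\Sigma\smallsetminus\{p\}$, let $U_v=H^1(\mathbf Q_v,T_B)_R$. Let $U'_v$ be the saturation of $U_v$ over $R$, and let $L_v\subset H^1(\mathbf Q_v,T_B)$ be the preimage of $U_v'$. By (F4) and the local condition,
$$\operatorname{tr}_wc_m\in L_v\qquad\text{for all }m\text{ and all }w\mid v\in\Sigma.\tag{4.1}$$

Write $U,U',L$ for the direct sums over $\Sigma$. Put $H=H^1(G_\Sigma,T_B)$, and put $Y=H^2_c$ as in (F3). A quotient such as $Y/L$ means the quotient by the image. For a finitely generated $B$-module $M$, put $h(M)=\lambda_R\big((M_R)_{\rm tors}\big)$.

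### 4.2. Specialization

We claim that
$$\lambda_R(Y_R/U')\le h(H/Bc_1).\tag{4.2}$$

Let $x\in\varpi\mathcal O\smallsetminus\{0\}$ tend to $0$. For every finitely generated $B$-module $M$,
$$\lambda(M[X-x])=O(1),\qquad\lambda\big((M/(X-x))_{\rm tors}\big)=h(M)\operatorname{ord}(x)+O(1).\tag{4.3}$$
These assertions are unaffected by maps with finite kernel and cokernel. So the structure theorem reduces them to $M=B/(f)$, possibly with $f=0$. In that case $M[X-x]=0$ for small $x$ and $M/(X-x)=\mathcal O/f(x)$, which proves them.

Put $T_x=T_B/(X-x)$. Let $G$ be $G_\Sigma$ or $G_{\mathbf Q_v}$, and let $J\subset H^1(G,T_B)$ be a submodule with image $J_x$ in $H^1(G,T_x)$. There is an exact sequence
$$0\to\big(H^1(G,T_B)/J\big)/(X-x)\to H^1(G,T_x)/J_x\to H^2(G,T_B)[X-x]\to0.$$
By (4.3), the torsion of the middle term has length $h(H^1(G,T_B)/J)\operatorname{ord}(x)+O(1)$. We use this twice.

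* Take $J=Bc_1$. Since $c_1$ is not torsion, its specialization $c_1(x)$ is non-zero for small $x$. We get $\operatorname{ind}(c_1(x))=h(H/Bc_1)\operatorname{ord}(x)+O(1)$.
* Take $J=L_v$. Here $h=0$, because $U_v'$ is saturated. So $L_{v,x}$ has bounded index in its saturation $L'_{v,x}\subset H^1(\mathbf Q_v,T_x)$.

Now $T_x$ is a twist of $T$ by a character of $\Gamma$. So it satisfies (1a), (1b) and (2), with the same field $\Omega$. The classes $c_m(x)$ form an Euler system for $T_x$. By (4.1), Theorem B applies to it with the conditions $L'_{v,x}$.

The integer $k$ does not depend on $x$. A value of $\nu$ that works for $T_0=T_B/X$ also works for $T_x$ when $\operatorname{ord}(x)>\nu$. This is because the $\varpi^{\nu+1}$-torsion of the groups in (F1) depends only on $T_x/\varpi^{\nu+1}=T_0/\varpi^{\nu+1}$.

By (2), we have $H^1(G_\Sigma,T_B^\vee)[X-x]=H^1(G_\Sigma,T_x^\vee)$. So by (F3), the module $(Y/L)/(X-x)$ is dual to the group of classes in $H^1(G_\Sigma,T_x^\vee)$ orthogonal to all the $L_{v,x}$. This group contains the Selmer group of Theorem B with index at most $\prod_v[L'_{v,x}:L_{v,x}]$. Hence
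$$\lambda\big((Y/L)/(X-x)\big)\le h(H/Bc_1)\operatorname{ord}(x)+O(1).$$
Thus $Y/L$ is torsion, and (4.3) gives $h(Y/L)\le h(H/Bc_1)$. Since $L_R=U'$, this is (4.2).

### 4.3. Comparison with the Selmer complex

Here all lengths are over $R$. Let $e_i$ be the order of $\mathcal E^i$ at $\chi$.

The cone of the natural map from $(R\Gamma_c)_R$ to the Selmer complex over $R$ is the sum of the local conditions. These are $R\Gamma_{\rm an}(D^+)_R$ at $p$, and the truncations in degrees $\le1$ at the other primes of $\Sigma$. So there is an exact sequence
$$0\to Y_R/U\to\widetilde H^2_R\to H^2_{\rm an}(D^+)_R.\tag{4.4}$$

The quotient $H^1_{\rm an}(D)_R/U_p$ is the kernel of $H^1_{\rm an}(D^-)_R\to H^2_{\rm an}(D^+)_R$. Its torsion submodule is $U'/U$. Hence $\lambda(U'/U)=e_1$.

The module $\widetilde H^1_R$ is the preimage of $U$ in $H_R$. Let $H'$ be the preimage of $U'$. Since $H_R\to\bigoplus_vH^1(\mathbf Q_v,T_B)_R\to Y_R$ is exact, so is
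$$0\to H'/\widetilde H^1_R\to U'/U\to Y_R/U\to Y_R/U'\to0.\tag{4.5}$$
Finally, $H_R/H'$ is torsion-free and $c_1\in\widetilde H^1_R$. Therefore
$$h(H/Bc_1)=\lambda\big((H'/Rc_1)_{\rm tors}\big)\le\lambda\big((\widetilde H^1_R/Rc_1)_{\rm tors}\big)+\lambda(H'/\widetilde H^1_R).\tag{4.6}$$

Using (4.4) and (4.5), and then (4.2) and (4.6), we get
$$\begin{aligned}\lambda(\widetilde H^2_R)&\le\lambda(Y_R/U')-\lambda(H'/\widetilde H^1_R)+e_1+e_2\\&\le\lambda\big((\widetilde H^1_R/Rc_1)_{\rm tors}\big)+e_1+e_2.\end{aligned}$$
As $\chi$ was arbitrary, $\widetilde H^2$ is torsion and the divisibility holds.

If complex conjugation has trace $0$, the global Euler characteristic formula and (F4) give
$$\operatorname{rk}\widetilde H^1-\operatorname{rk}\widetilde H^2=\tfrac12\dim V-\operatorname{rk}D^-=\operatorname{rk}D^+-\tfrac12\dim V.$$
When this equals $1$, the module $\widetilde H^1$ has rank one on each component, so $\widetilde H^1/\mathcal Hc_1$ is torsion. This proves Theorem A. ∎

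## Appendix. Proof of Proposition 3

For a finite abelian extension $K/\mathbf Q$, let $W[K]=W\otimes\mathbf Z[\operatorname{Gal}(K/\mathbf Q)]$, with $g$ acting as $g\otimes g^{-1}$. Shapiro's lemma identifies $H^1(K,W)$ with $H^1(\mathbf Q,W[K])$, equivariantly for $\operatorname{Gal}(K/\mathbf Q)$. Corestriction becomes projection of group rings, and restriction becomes multiplication by the norm element.

Multiplying $\phi$ by an inertia element, we may assume it acts trivially on $\mathbf Q(\ell)$. Let $e$ be its order on $M_0=W[\mathbf Q(r)]$. Choose $q\nmid r\ell$ and $F$ by Lemma 1, with $v=\ell$, $S=\varnothing$, and $f$ the $p$-part of $p^ne$. Put $M=W[F(r)]$, and let $\pi:M\to M_0$ be the projection.

The element $\phi^e$ acts on $M$ as multiplication by an element $\delta\in\operatorname{Gal}(F/\mathbf Q)$ of order divisible by $p^n$. A vector fixed by $\delta$ has coefficients constant on the cosets of $\langle\delta\rangle$. Hence
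$$\pi(M^{\phi=1})=0.\tag{A.1}$$

Fix cocycles representing $\kappa_r$ and $\kappa_{r\ell}$. Represent $D_rc_{F,r}$ by a cocycle $z:G_{\mathbf Q}\to M$, and $D_rc_{F,r\ell}$ by a cocycle $z':G_{\mathbf Q}\to M[\Delta_\ell]$. Put $u=\mathrm{Fr}_\ell^{-1}\in\operatorname{Gal}(F(r)/\mathbf Q)$ and $\varepsilon=\sigma_\ell-1$. Since $p^n$ divides $|\Delta_\ell|$, we have $M[\Delta_\ell]/\varepsilon^2=M\oplus\varepsilon M$. By (2.1) and (1.1), we can change first $z$ and then $z'$ by coboundaries so that
$$\pi z=aN_r\kappa_r,\qquad z'\equiv P_\ell(u)z+\varepsilon z_1\pmod{\varepsilon^2},$$
for some map $z_1:G_{\mathbf Q}\to M$.

We have $\pi(P_\ell(u)z)=P_\ell(1)aN_r\kappa_r=0$. It follows that $D_\ell\pi z'=-N_\ell\pi z_1$. By (2.1) for $r\ell$, this cocycle is cohomologous to $aN_\ell N_r\kappa_{r\ell}$. Restriction from $\mathbf Q(r)$ to $\mathbf Q(r\ell)$ is injective, so $-\pi z_1$ is a cocycle cohomologous to $aN_r\kappa_{r\ell}$ with values in $M_0$. Since $s$ acts trivially on $M_0$,
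$$\pi z_1(s)=-aN_r\kappa_{r\ell}(s).\tag{A.2}$$

On the decomposition group at $\ell$, the cocycle $z'$ factors through the tame quotient, where $\phi s=s^\ell\phi$. Thus
$$z'(\phi)+\phi z'(s)=(1+s+\dots+s^{\ell-1})z'(s)+s^\ell z'(\phi).$$
Modulo $\varepsilon^2$, both $s$ and $s^\ell$ act as $1-\varepsilon$. The sum $1+\dots+s^{\ell-1}$ acts as $\ell-\binom\ell2\varepsilon=1$, since $p$ is odd. So $\varepsilon z'(\phi)\equiv(1-\phi)z'(s)$, and the coefficient of $\varepsilon$ gives
$$P_\ell(u)z(\phi)=(1-\phi)z_1(s).$$

On $M$, the element $\phi$ acts as $u\tau$, and $P_\ell(u)=\det(1-u\tau)=(1-u\tau)\operatorname{adj}(1-u\tau)$. Hence $z_1(s)-\operatorname{adj}(1-u\tau)z(\phi)$ is fixed by $\phi$. Applying $\pi$, and using (A.1), (A.2) and $uN_r=N_r$ on $M_0$, we obtain
$$N_r\big(a\kappa_{r\ell}(s)+\operatorname{adj}(1-\tau)\,a\kappa_r(\phi)\big)=0.$$
Multiplication by $N_r$ is injective from $W$ to $M_0$, so the proposition follows. ∎
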